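\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\newcommand{\D}{{\,\mathrm{d}}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title{On the Stationary Regime of Spatial Point Processes\\
with Deaths by Random Connection:\\ a Proof by Path Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper is concerned with the point process of $\R^d$ in which points
are born at a constant rate and each point kills each other point at a
rate given by a function $f$ of their distance. Baccelli, Mathieu and
Norros proved that this process has a stationary regime, which is the
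limit in distribution of its motion invariant evolutions. We give a short
proof of this theorem. The main step is a contraction property of the
dynamics in a finite box, which we obtain by following a single tagged
point. The convergence is shown to be exponential, with constants that do
not depend on the initial condition.
\end{abstract}

\section{Introduction}

This paper revisits the spatial birth and death process introduced by
Baccelli, Mathieu and Norros in \cite{BMN14}. Points arrive in $\R^d$ as a
Poisson rain, and a point at $y$ kills a point at $x$ at rate
$f(\|x-y\|)$. The dynamics are not monotone, since killing a point
prolongs the life of its neighbors, and no parameter is assumed to be
small.

The main theorem of \cite{BMN14} is the existence and uniqueness of the
stationary regime (Theorems 6 and 7 there\footnote{A journal version
appeared as \cite{BMN17}. Our numbering and comparisons refer to the
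arXiv text.}). Under the same assumptions, we prove
(i) that the density of discrepancies caused by an initial condition
decays exponentially (Theorem \ref{thm:decay});
(ii) that the process started empty in the remote past converges almost
surely to a stationary solution of the dynamics (Theorem \ref{thm:cftp});
(iii) that every translation invariant evolution converges in
distribution to this solution (Theorem \ref{thm:main}).
The bounds are uniform in the initial condition, which may even have
infinite intensity. No result of \cite{BMN14} is used.

The proof in \cite{BMN14}, which is the only earlier one that we know of,
takes place in infinite volume. It builds the genealogy of all
discrepancies, bounds moments of higher order, derives a system of
differential equations for the Palm expectations of three types of
points, and deduces that a coupling time is integrable. These steps are
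replaced here by two generator computations for one tagged point in a
finite configuration (Lemma \ref{lem:tag}). The only a priori estimate
needed in $\R^d$ is a bound on the density.

Several ideas are taken from \cite{BMN14}: the coupling and its use from
the past; the balance between creation and destruction of discrepancies
(Theorem 3 there); the pattern of three points which breaks this balance
(Lemma 9 there); and the control of the pressure on a discrepancy by a
quadratic differential inequality (Proposition 3 there). The reduction to
configurations that differ by one point is the path coupling method of
Bubley and Dyer \cite{BD97}; see \cite{BGP24} for such an interpolation
in the dynamics of Gibbs point processes. Our tagged process is in the
spirit of the intertwining relations of Chafa\"i and Joulin \cite{CJ13}
for birth and death processes on the integers. In related work,
Kondratiev and Kozitsky \cite{KK16} constructed the evolution of the
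correlation functions of this model and bounded its local moments
uniformly in time, and Manjrekar \cite{M16,M18} adapted the method of
\cite{BMN14} to hard-core and matching dynamics.

Section \ref{sec:model} defines the model and Section \ref{sec:finite}
constructs it on bounded time intervals. Section \ref{sec:coupling} shows
that the mean number of discrepancies does not increase, and Section
\ref{sec:density} bounds the density. The core of the paper is Section
\ref{sec:box}, where the dynamics in a box are shown to contract at a
rate that does not depend on the box. Section \ref{sec:stat} transfers
this to $\R^d$ and proves the three theorems.

\section{Model}\label{sec:model}

\subsection{Births and Arrows}

The domain $D$ is either $\R^d$ or a \emph{box} $\Lambda=[0,L)^d$, with
$L$ a positive integer. A configuration is a locally finite subset $\eta$
of $D$. We write $|\eta|$ for its cardinality, $\eta+x$ and $\eta-x$ for
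the addition and the removal of a point, $\sd$ for the symmetric
difference and $\ell$ for Lebesgue measure. The intensity of a
translation invariant point process $\chi$ is denoted by $\beta(\chi)$.
We abbreviate $f(\|x\|)$ to $f(x)$, and call
\[
\pi_\eta(x)=\sum_{y\in\eta}f(x-y)
\]
the \emph{pressure} of $\eta$ at $x$.

The initial condition is a random configuration $\cZ_0$, measurable with
respect to some $\sigma$-field $\cF_0$. Its points are regarded as born
at time $0$. Given $\cF_0$, further points are born according to a
Poisson process of intensity $\lambda>0$ on $D\times(0,\infty)$, the
\emph{rain}. We identify a point with its location $x$ and denote its
birth time by $b_x$. Given $\cF_0$ and the rain, each ordered pair
$(y,x)$ of distinct points carries an independent Poisson process of rate
$f(x-y)$ on $(b_x\vee b_y,\infty)$, whose epochs are the \emph{arrows}
$y\to x$. Let $\cF_t$ be the completed $\sigma$-field generated by
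$\cF_0$ and by the births and arrows up to time $t$.

\subsection{Solutions}

A point dies at the first arrow that it receives from a living point.
Formally, a \emph{solution} is a family of death times satisfying
\begin{equation}\label{eq:dyn}
d_x=\min\{T:\ \text{there is an arrow $y\to x$ at time $T$ with }
d_y\ge T\},
\end{equation}
with $\min\emptyset=\infty$, and such that
$\Phi_t=\{x:\ b_x\le t<d_x\}$ is adapted to $(\cF_t)$. In a box there are
finitely many events in bounded time, so that there is exactly one
solution. A solution in $\R^d$ is called \emph{invariant} if the joint
law of the points, the arrows and the birth and death times is invariant
by the translations of $\R^d$.

This is the model of \cite{BMN14}. The variables $T_{xy}$ and $I_{xy}$
used there are the time and the direction of the first arrow between $x$
and $y$. After this arrow one of the two points is dead, so that the
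later ones have no effect.

\subsection{Assumptions}

As in \cite{BMN14}, we assume throughout that $f$ is non-negative,
vanishes at $0$, is non-increasing on $(0,\infty)$, is bounded by a
constant $K$, and that $a=\int_{\R^d}f(x)\D x$ is positive and finite.
Monotonicity only serves to bound $f$ from below near the origin. After a
change of the unit of length, there is a $\kappa>0$ such that
\begin{equation}\label{eq:kappa}
f(x-y)\ge\kappa\quad\text{whenever $x\ne y$ lie in a common unit cube,}
\end{equation}
where a unit cube is any translate of $[0,1)^d$. All constants below
depend on $\lambda$, $a$, $K$ and $\kappa$ only.

Two standard tools will be used. The first is the compensation formula:
the mean number of arrows satisfying a predictable condition is the mean
of the time integral of their rates. The second is the Mecke formula
\cite[Chapter 4]{LP17}: if $\Psi$ is a Poisson process with a diffuse
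intensity measure $\nu$ and $h\ge0$, then
\[
\E\sum_{\substack{p_1,\ldots,p_n\in\Psi\\ \text{distinct}}}
h(p_1,\ldots,p_n,\Psi\setminus\{p_1,\ldots,p_n\})
=\int\E\,h(p_1,\ldots,p_n,\Psi)\,\nu^{\otimes n}(\mathrm{d}p).
\]

\section{Construction on Bounded Time Intervals}\label{sec:finite}

The construction rests on a classical count of descending chains; see
e.g.\ \cite{DL05} for arguments of this type.

\begin{lem}\label{lem:finite}
Let $D=\R^d$, and let $\cZ_0$ be empty or, more generally, contained in
an $\cF_0$-measurable homogeneous Poisson process. Then there is a.s.\
exactly one solution. As a function of the points and arrows, it commutes
with the isometries of $\R^d$.
\end{lem}

\begin{proof}
Fix $t$. The points born up to time $t$ are contained in a Poisson
process of some finite intensity $\rho$. A \emph{chain} of length $n$
consists of distinct points $x_0,\ldots,x_n$ and of arrows
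$x_i\to x_{i-1}$ at times $t\ge T_1>\cdots>T_n$. By the Mecke formula,
the mean number of such chains with $x_0$ in a bounded Borel set $B$ is
at most $\rho\,\ell(B)(\rho at)^n/n!$. Hence, a.s., each point receives
finitely many arrows up to time $t$, and there is no infinite chain.

Starting from an arrow with time at most $t$, list the earlier arrows
received by its sender, do the same for each of them, and so on. This
gives a locally finite tree. An infinite branch would visit each point
finitely often, and erasing its loops would leave an infinite chain. So
the tree is finite, by K\"onig's lemma. We can therefore define
recursively an arrow to be \emph{active} if its sender has received no
earlier active arrow. Then \eqref{eq:dyn} holds if and only if each $d_x$
is the time of the first active arrow received by $x$. This rule is
adapted and commutes with isometries.
\end{proof}

For the other initial conditions considered in
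\cite[Section 3.2]{BMN14}, the process is defined there as the output of
a backward search, the Sheriff algorithm. Each decision of this search is
forced by \eqref{eq:dyn}, so that its output on $[0,t]$ is the only way
of satisfying \eqref{eq:dyn} on this interval. The output is thus
adapted and commutes with translations. Since these initial conditions
are motion invariant, it is an invariant solution. Our results hold for
all invariant solutions, and hence cover it.

\section{Coupling of Two Initial Conditions}\label{sec:coupling}

Consider two solutions $\Phi$ and $\Phi'$ in a box, whose initial
conditions have finite mean size. They are coupled by using the same rain
and the same arrows, the latter being drawn for all pairs of points of
either process. Following \cite{BMN14}, we call the points of
$\Phi_t\cap\Phi'_t$ \emph{regular} and those of
$\cS_t=\Phi_t\sd\Phi'_t$ \emph{special}. We call an arrow a \emph{clash}
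if, just before its time, its two ends are both in $\Phi\setminus\Phi'$
or both in $\Phi'\setminus\Phi$. Let $N_t$ be the number of clashes up to
time $t$.

\begin{lem}\label{lem:balance}
We have
\begin{equation}\label{eq:balance}
\E|\cS_t|=\E|\cS_0|-\E N_t.
\end{equation}
If $\Phi$ also undergoes additional deaths, in an adapted way, and $Y_t$
is their number up to time $t$, then
\begin{equation}\label{eq:extra}
\E|\cS_t|\le\E|\cS_0|+\E Y_t.
\end{equation}
\end{lem}

\begin{proof}
An arrow from a special point to a regular point increases $|\cS|$ by
one. An arrow from a regular point to a special point decreases it by
one. These two kinds of arrows have the same total rate at all times,
because $f(x-y)=f(y-x)$. So their mean numbers are equal, and they are
finite since each such arrow causes a death. A clash decreases $|\cS|$ by
one. Births and all other arrows leave it unchanged, and an additional
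death increases it by at most one.
\end{proof}

\section{A Uniform Bound on Transient Densities}\label{sec:density}

The following fact will be used twice. Let $m\ge0$ be a locally
absolutely continuous function on $[0,\infty)$, let $c_0,c_1,c_2>0$, and
let $r$ be the positive root of $c_0+c_1r-c_2r^2$. Then, whatever the
value of $m(0)$,
\begin{equation}\label{eq:riccati}
m'\le c_0+c_1m-c_2m^2\ \text{ a.e.}\quad\Longrightarrow\quad
m(t)\le r+\frac1{c_2t}\ \text{ for all }t>0.
\end{equation}
Indeed, $m'\le-c_2(m-r)^2$ where $m>r$. So if $m(t)>r$, then $m>r$ on
$[0,t]$, and $1/(m-r)$ has derivative at least $c_2$ on this interval.

\begin{lem}\label{lem:density}
There is a constant $M$ such that $\E|\Phi_t\cap C|\le M$ for all
solutions $\Phi$, in $\R^d$ or in a box, all unit cubes $C$ and all
$t\ge1$.
\end{lem}

\begin{proof}
Let $n_t=|\Phi_t\cap C|$ and $m(t)=\E[n_t\mid\cF_0]$, which is at most
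$n_0+\lambda t$. By the compensation formula,
\[
m(t)=n_0+\lambda\,\ell(C\cap D)\,t-\int_0^t
\E\Big[\sum_{x\in\Phi_s\cap C}\pi_{\Phi_s}(x)\,\Big|\,\cF_0\Big]\D s.
\]
By \eqref{eq:kappa}, the sum is at least $\kappa n_s(n_s-1)$. Jensen's
inequality gives $m'\le\lambda+\kappa m-\kappa m^2$, and
\eqref{eq:riccati} applies.
\end{proof}

\section{Contraction in a Box}\label{sec:box}

In this section $D$ is a box $\Lambda$. For finite configurations $\eta$
and $\zeta$, let $H_t(\eta,\zeta)$ be the value of $\E|\cS_t|$ when the
two coupled solutions start from $\eta$ and $\zeta$. Running three
solutions together shows that $H_t$ satisfies the triangle inequality.
For $x\in\Lambda\setminus\eta$, let
\[
u_t(x,\eta)=H_t(\eta,\eta+x).
\]
By \eqref{eq:balance}, $u_t=1-\E N_t\le1$. We first improve this bound
when the pressure on $x$ is moderate. We then show that one unit of time
reduces the general case to this one.

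\subsection{Producing a Clash}

\begin{lem}\label{lem:clash}
There is a constant $\gamma>0$ such that, for all $(x,\eta)$,
\[
u_3(x,\eta)\le1-\gamma e^{-6\pi_\eta(x)}.
\]
\end{lem}

\begin{proof}
Let $\Phi$ start from $\eta$ and $\Phi'$ from $\eta+x$, and let
$C\subset\Lambda$ be a unit cube containing $x$. For an ordered pair
$(y,z)$ of distinct points born in $C$ during $(1,2)$, let $\Phi^\circ$
be the solution started from $\eta$ when $y$ and $z$ are deleted from the
rain. Call the pair \emph{good} if, up to time $3$,
\begin{enumerate}
\item[(a)] there are exactly three arrows among $x,y,z$, namely $x\to y$,
$x\to z$ and $y\to z$, and they occur in this order during $(2,3)$;
\item[(b)] no arrow, in either direction, joins one of $x,y,z$ to a point
which is alive in $\Phi^\circ$ at the time of the arrow.
\end{enumerate}
For a good pair, (b) implies that $\Phi$ and $\Phi'$ agree with
$\Phi^\circ$ outside $\{x,y,z\}$ up to time $3$, and that no other point
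kills $x$, $y$ or $z$. The first two arrows in (a) then kill $y$ and $z$
in $\Phi'$ but not in $\Phi$, so that the third one is a clash. Hence
$N_3$ is at least the number of good pairs.

By the Mecke formula, the mean number of good pairs is $\lambda^2$ times
the probability that $(y,z)$ is good when $y$ and $z$ are added to the
rain, independently and uniformly in $C\times(1,2)$. Now $\Phi^\circ$ is
a solution started from $\eta$ and independent of the added points. Given
$\Phi^\circ$ and the added points, the events (a) and (b) involve
different pairs and are independent. The first has probability at least
$\kappa^3e^{-12K}/6$, by \eqref{eq:kappa}. The second has probability at
least $e^{-2W}$, where
\[
W=\int_0^3\pi_{\Phi^\circ_s}(x)\D s
+\int_1^3\big(\pi_{\Phi^\circ_s}(y)+\pi_{\Phi^\circ_s}(z)\big)\D s.
\]
Ignoring deaths gives
$\E\pi_{\Phi^\circ_s}(x)\le\pi_\eta(x)+3\lambda a$ for $s\le3$. Since $y$
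is uniform in $C$, Lemma \ref{lem:density} gives, for $s\ge1$,
\[
\E\pi_{\Phi^\circ_s}(y)
=\int_{\R^d}f(v)\,\E|\Phi^\circ_s\cap C_v|\D v\le aM,
\]
where $C_v$ is the translate of $C$ by $v$. The same holds for $z$. So
$\E W\le3\pi_\eta(x)+9\lambda a+4aM$, and the lemma follows from Jensen's
inequality:
\[
\E N_3\ge\tfrac16\lambda^2\kappa^3e^{-12K}\,e^{-2\E W}.\qedhere
\]
\end{proof}

\subsection{The Tagged Process}

The \emph{tagged process} $(X_t,\Xi_t)$ is the Markov jump process on
pairs $(x,\eta)$ defined as follows. The configuration $\eta$ follows the
birth and death dynamics in $\Lambda$ and ignores the tagged point $x$.
In addition, $x$ exchanges roles with each $y\in\eta$ at rate $f(x-y)$.
The generator is
\begin{align*}
Gg(x,\eta)={}&\lambda\int_\Lambda[g(x,\eta+y)-g(x,\eta)]\D y
+\sum_{y\in\eta}\pi_\eta(y)\,[g(x,\eta-y)-g(x,\eta)]\\
&+\sum_{y\in\eta}f(x-y)\,[g(y,\eta+x-y)-g(x,\eta)].
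\end{align*}
For this process, as for a pair of coupled solutions, the jump rate is at
most quadratic in the number of points, and this number only grows
through the rain. Kolmogorov's equations and Dynkin's formula thus apply
to functions with polynomial growth in the number of points.

\begin{lem}\label{lem:tag}
There is a constant $M'$ such that, for the tagged process started from
any $(x,\eta)$,
\[
u_4(x,\eta)\le\E\,u_3(X_1,\Xi_1)
\qquad\text{and}\qquad
\E\,\pi_{\Xi_1}(X_1)\le M'.
\]
\end{lem}

\begin{proof}
Write the backward equation for the coupled pair started from
$(\eta,\eta+x)$. Births, and arrows between points of $\eta$, contribute
to $\partial_tu_t(x,\eta)$ the first two terms of $Gu_t(x,\eta)$. For
$y\in\eta$, an arrow $y\to x$ leads to $(\eta,\eta)$, where $H_t$
vanishes, and an arrow $x\to y$ leads to $(\eta,\eta+x-y)$. Together
these two arrows contribute
\[
f(x-y)\,[H_t(\eta,\eta+x-y)-2u_t(x,\eta)].
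\]
The triangle inequality through $\eta+x$ gives
\[
H_t(\eta,\eta+x-y)\le u_t(x,\eta)+u_t(y,\eta+x-y).
\]
Hence $\partial_tu_t\le Gu_t$. By Dynkin's formula,
$u_{4-s}(X_s,\Xi_s)$, $0\le s\le1$, is a submartingale, which proves the
first claim.

Now let $V(x,\eta)=\pi_\eta(x)$. Since
$V(y,\eta+x-y)=\pi_\eta(y)+f(x-y)$,
\begin{align*}
GV(x,\eta)\le{}&\lambda a-\sum_{y\in\eta}\pi_\eta(y)f(x-y)\\
&+\sum_{y\in\eta}f(x-y)\,[\pi_\eta(y)+f(x-y)-V(x,\eta)].
\end{align*}
The terms containing $\pi_\eta(y)$ cancel, and we are left with
$GV\le\lambda a+KV-V^2$. By Jensen's inequality, $m(t)=\E V(X_t,\Xi_t)$
satisfies $m'\le\lambda a+Km-m^2$. The second claim follows from
\eqref{eq:riccati}.
\end{proof}

\subsection{Path Coupling}

\begin{prop}\label{prop:contr}
There is a constant $\theta\in(0,1)$ such that, for all boxes, all finite
configurations $\eta,\zeta$ and all $t\ge0$,
\[
H_t(\eta,\zeta)\le\theta^{\lfloor t/4\rfloor}\,|\eta\sd\zeta|.
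\]
\end{prop}

\begin{proof}
By Lemmas \ref{lem:clash} and \ref{lem:tag} and Jensen's inequality,
\[
u_4(x,\eta)\le1-\gamma\,\E\,e^{-6\pi_{\Xi_1}(X_1)}
\le1-\gamma e^{-6M'}=:\theta.
\]
Going from $\eta$ to $\zeta$ one point at a time, we get
$H_4(\eta,\zeta)\le\theta|\eta\sd\zeta|$ from the triangle inequality.
The Markov property of the coupled pair allows one to iterate this bound,
and $H_t$ is non-increasing in $t$ by \eqref{eq:balance}.
\end{proof}

\section{The Stationary Regime}\label{sec:stat}

From now on $D=\R^d$.

\subsection{Loss of Memory of the Initial Condition}

\begin{thm}\label{thm:decay}
There are constants $c,\alpha>0$ with the following property. Let $\Phi$
be an invariant solution, and let $\Phi^\emptyset$ be the solution with
empty initial condition driven by the same rain and arrows. Then
\[
\beta(\Phi_t\sd\Phi^\emptyset_t)\le c\,e^{-\alpha t},\qquad t\ge1.
\]
\end{thm}

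\begin{proof}
By Lemma \ref{lem:finite}, the pair $(\Phi,\Phi^\emptyset)$ is
translation invariant. Fix $t\ge1$ and let $\Lambda=[0,L)^d$. Let
$\Phi^\Lambda$ be the solution in $\Lambda$ which starts at time $1$ from
$\Phi_1\cap\Lambda$ and uses the births and arrows inside $\Lambda$. This
initial condition has mean size at most $ML^d$, by Lemma
\ref{lem:density}. After time $1$, the restriction $\Phi\cap\Lambda$
obeys the same rules as $\Phi^\Lambda$, except for additional deaths
caused by points outside $\Lambda$.

The points of $\Phi$ which die during $(1,t]$ form a translation
invariant point process of intensity at most $M+\lambda t$. Mark each of
them by the vector $v$ leading to its killer. By invariance, the mean
measure of this marked process is $\ell\otimes\mu$ for some finite
measure $\mu$. The mean number of additional deaths is therefore
\[
\int_{\R^d}\ell(\{x\in\Lambda:\ x+v\notin\Lambda\})\,\mu(\mathrm{d}v),
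\]
which is $o(L^d)$ as $L\to\infty$, by dominated convergence. From
\eqref{eq:extra},
\[
\E|(\Phi_t\cap\Lambda)\sd\Phi^\Lambda_t|=o(L^d).
\]
The same holds for $\Phi^\emptyset$. Applying Proposition
\ref{prop:contr} to the two solutions in $\Lambda$, conditionally on
$\cF_1$, we obtain
\[
L^d\beta(\Phi_t\sd\Phi^\emptyset_t)
=\E|(\Phi_t\sd\Phi^\emptyset_t)\cap\Lambda|
\le2ML^d\,\theta^{\lfloor(t-1)/4\rfloor}+o(L^d).
\]
It remains to divide by $L^d$ and to let $L\to\infty$.
\end{proof}

\subsection{Existence by Coupling from the Past}

Extend the rain and the arrows to all real times. Let $\Phi^{(s)}$ be the
solution started empty at time $s$, as given by Lemma \ref{lem:finite}.

\begin{thm}\label{thm:cftp}
Almost surely, the limit
\[
\Upsilon_t=\lim_{n\to\infty}\Phi^{(-n)}_t,\qquad t\in\R,
\]
exists, and it is reached for a finite $n$ on each bounded region of
space and time. The process $\Upsilon$ is time stationary and motion
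invariant. Its restriction to $t\ge0$ is an invariant solution with
initial condition $\Upsilon_0$.
\end{thm}

\begin{proof}
Let $s'<s$. From time $s$ on, $\Phi^{(s')}$ is an invariant solution,
with the past up to $s$ as initial $\sigma$-field. By Theorem
\ref{thm:decay},
\begin{equation}\label{eq:cauchy}
\beta(\Phi^{(s')}_t\sd\Phi^{(s)}_t)\le c\,e^{-\alpha(t-s)},
\qquad t\ge s+1.
\end{equation}
For $s=-n$ and $s'=-n-1$, these bounds are summable in $n$. By the
Borel--Cantelli lemma, a.s., for each rational $t$, the sequence
$\Phi^{(-n)}_t$ is eventually constant on each bounded set. Hence the
death time $d^n_x$ of each point $x$ in $\Phi^{(-n)}$ has a limit $d_x$.
Let $\Upsilon_t=\{x:\ b_x\le t<d_x\}$.

We next check \eqref{eq:dyn}. Fix integers $s<t$. Let $\cU$ consist of
the points born during $(s,t]$ and of those belonging to $\Phi^{(-n)}_s$
for some $n$. No other point is alive during $[s,t]$ in any
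$\Phi^{(-n)}$, or in $\Upsilon$. The set $\cU$ has finite intensity, by
\eqref{eq:cauchy}, and its points born before $s$ are selected by the
past up to $s$. So the mean number of arrows sent up to time $t$ from
$\cU$ to the points born in $B\times(s,t]$ is at most
$\lambda\,\ell(B)(t-s)^2a\,\beta(\cU)$, which is finite for bounded $B$.

Thus, for each point $x$ and each integer $t$, formula \eqref{eq:dyn} for
$d^n_x\wedge t$ involves a finite set of arrows which does not depend on
$n$. In particular, the convergent sequence $d^n_x\wedge t$ takes
finitely many values and is eventually constant. This also holds for the
senders of these arrows, so that \eqref{eq:dyn} passes to the limit.
Since $\cU$ is locally finite, we also get that $\Phi^{(-n)}$ and
$\Upsilon$ agree on $B\times[s,t]$ for $n$ large enough.

Like the processes $\Phi^{(-n)}$, the limit is adapted and commutes with
the isometries of $\R^d$. By \eqref{eq:cauchy}, it is a.s.\ unchanged if
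the starting times $-n$ are replaced by $-n-h$, for any fixed $h>0$. So
it also commutes with time shifts. The invariance properties follow from
those of the rain and the arrows.
\end{proof}

\subsection{Convergence and Uniqueness}

\begin{thm}\label{thm:main}
Let $\Phi$ be an invariant solution, with any initial condition. For all
bounded Borel sets $B$ and all $t\ge1$, the total variation distance
between the laws of $\Phi_t\cap B$ and $\Upsilon_0\cap B$ is at most
\[
2c\,\ell(B)\,e^{-\alpha t}.
\]
In particular, $\Phi_t$ converges in distribution to $\Upsilon_0$ as
$t\to\infty$. If the law of $\Phi_t$ does not depend on $t$, then it is
the law of $\Upsilon_0$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:decay} and Markov's inequality, $\Phi_t$ and
$\Phi^\emptyset_t$ differ in $B$ with probability at most
$c\,\ell(B)e^{-\alpha t}$. By Theorem \ref{thm:cftp}, the same bound
holds with $\Upsilon_t$ in place of $\Phi_t$, and $\Upsilon_t$ has the
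law of $\Upsilon_0$. The triangle inequality gives the estimate, and the
last two statements follow by letting $t\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMN14}
F.~Baccelli, F.~Mathieu and I.~Norros, ``On spatial point processes with
uniform births and deaths by random connection,'' arXiv:1408.6888, 2014.

\bibitem{BMN17}
F.~Baccelli, F.~Mathieu and I.~Norros, ``Mutual service processes in
Euclidean spaces: existence and ergodicity,'' \emph{Queueing Systems},
vol.~86, 2017.

\bibitem{BD97}
R.~Bubley and M.~Dyer, ``Path coupling: a technique for proving rapid
mixing in Markov chains,'' in \emph{Proc.\ 38th IEEE Symposium on
Foundations of Computer Science}, 1997.

\bibitem{BGP24}
S.~Baguley, A.~G\"obel and M.~Pappik, ``Uniqueness of locally stable
Gibbs point processes via spatial birth-death dynamics,''
arXiv:2407.01321, 2024.

\bibitem{CJ13}
D.~Chafa\"i and A.~Joulin, ``Intertwining and commutation relations for
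birth-death processes,'' \emph{Bernoulli}, vol.~19, 2013.

\bibitem{KK16}
Yu.~Kondratiev and Yu.~Kozitsky, ``Evolution of states in a continuum
migration model,'' arXiv:1607.05871, 2016.

\bibitem{M16}
M.~Manjrekar, ``A hard-core stochastic process with simultaneous births
and deaths,'' arXiv:1603.08143, 2016.

\bibitem{M18}
M.~Manjrekar, ``On spatial matchings: the first-in-first-match case,''
arXiv:1812.03275, 2018.

\bibitem{LP17}
G.~Last and M.~Penrose, \emph{Lectures on the Poisson Process}. Cambridge
University Press, 2017.

\bibitem{DL05}
D.~J.~Daley and G.~Last, ``Descending chains, the lilypond model, and
mutual-nearest-neighbour matching,'' \emph{Advances in Applied
Probability}, vol.~37, 2005.

\end{thebibliography}

\end{document}
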